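\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\F}{\mathbb{F}}

\title{Degree three spin Hurwitz numbers from the Lagrange resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of Junho Lee's recursion and closed formula
for degree three spin Hurwitz numbers, for every genus, parity and number of
branch points. A Lagrange resolvent shows that the sign of a triple cover
depends only on its discriminant and on the number of branch points. The covers
with a given discriminant are then counted by one linear equation over $\F_3$.
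The whole argument takes place over one fixed smooth curve.
\end{abstract}

\section{Introduction}

Let $D$ be a compact connected Riemann surface of genus $h$. Let $N$ be a theta
characteristic on $D$, that is, a line bundle with $N^2\cong K_D$, and let
$p=h^0(N)\bmod 2$ be its parity. Fix distinct points $q_1,\dots,q_k\in D$, where
$k\ge0$. By a \emph{triple cover} we mean a degree three branched cover
$f\colon C\to D$, with $C$ possibly disconnected, that is totally ramified over
each $q_j$ and unramified elsewhere. Write $f^*q_j=3c_j$ and put
\[
L_f=f^*N(c_1+\dots+c_k),\qquad
H^{h,p}_k=\sum_{f}\frac{(-1)^{h^0(L_f)}}{|\Aut(f)|},
\]
where the sum is over isomorphism classes of triple covers. This is the number
$H^{h,p}_{(3)^k}$ of \cite{Lee}. The only odd partitions of $3$ are $(3)$ and
$(1^3)$, so these are all the spin Hurwitz numbers of degree three. Throughout,
pairs $(h,p)$ range over those that occur, namely all pairs except $(0,1)$.

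\begin{theorem}[{\cite[Theorem 0.1 and Proposition 7.1]{Lee}}]\label{main}
The number $H^{h,p}_k$ depends only on $h,p,k$, and
\begin{equation}\label{closed}
H^{h,p}_k=9^{\,h-1}\bigl[(-2)^k\,2^{h-1}+(-1)^p\bigr].
\end{equation}
If $h=h_1+h_2$, $k=k_1+k_2$ and $p\equiv p_1+p_2\pmod 2$, then
\begin{equation}\label{rec}
H^{h,p}_k=3!\,H^{h_1,p_1}_{k_1}H^{h_2,p_2}_{k_2}
          +3\,H^{h_1,p_1}_{k_1+1}H^{h_2,p_2}_{k_2+1}.
\end{equation}
\end{theorem}

\paragraph{Previous work.}
We know of three proofs of the recursion \eqref{rec}.
\begin{itemize}
\item Lee \cite{Lee} degenerates $D$ to a nodal curve. He uses compactness and
gluing for relative stable maps, a smooth model built by Schiffer variation, and
Cornalba's spin structures on nodal curves. He then deduces \eqref{closed} from
\eqref{rec}, the genus one formula of Eskin, Okounkov and Pandharipande
\cite{EOP}, and known local Gromov--Witten invariants.
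\item Lee and Parker \cite{LP} prove the recursion in every degree, by
degeneration and the spectral flow of perturbed $\bar\partial$-operators.
\item Gunningham \cite{G} obtains the recursion and a character formula in every
degree. He constructs a fully extended spin topological field theory and uses
the representation theory of the Sergeev superalgebra.
\end{itemize}
Lee's later proof of Gunningham's formula \cite{Lee2} and the recent tropical
treatment of Cobigo and Hahn \cite{CH} both build on \cite{LP}.

\paragraph{What is new.}
We give a direct proof of Theorem~\ref{main} that uses no degeneration, moduli
space, deformation invariance of parity, field theory or spin representation,
and needs no initial values. Like \cite{Lee}, and unlike \cite{G,LP}, it treats
degree three only.

Identify characters $\pi_1(D)\to\{\pm1\}$ with line bundles of order dividing two
in the usual way. Since $3$-cycles are even, the sign of the monodromy of a
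triple cover $f$ is such a character. We call it the \emph{discriminant}
$\eta_f$. Our key step is a one-page proof of the following congruence.

\begin{proposition}\label{parity}
For every triple cover $f$,
\[
h^0(L_f)\equiv h^0(N\otimes\eta_f)+k\pmod 2 .
\]
\end{proposition}

Parity formulas for general covers with odd ramification are due to Serre
\cite{S}, in terms of Stiefel--Whitney classes, and to Eskin, Okounkov and
Pandharipande \cite{EOP}, in terms of lifts to the Sergeev group.
Proposition~\ref{parity} should be seen as an explicit degree three form of such
formulas, which we do not use. Our contribution is its elementary proof and the
resulting short route to Theorem~\ref{main}. Lemma~\ref{mumford} is due to
Mumford \cite{M}, and we include its proof.

Besides Riemann--Roch, the residue theorem and covering space theory, we quote
just one classical fact \cite{A,M}: a curve of genus $h$ has $2^{h-1}(2^h+1)$
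even and $2^{h-1}(2^h-1)$ odd theta characteristics. These are the bundles
$N\otimes\eta$, so
\begin{equation}\label{classical}
\sum_{\eta\colon\pi_1(D)\to\{\pm1\}}(-1)^{h^0(N\otimes\eta)}=2^h .
\end{equation}
We write $\omega=e^{2\pi i/3}$.

\section{The parity of a triple cover}

\begin{lemma}[Mumford]\label{mumford}
Let $\pi\colon Y\to D$ be an unramified double cover, possibly disconnected, with
involution $\iota$. For every divisor $Z$ on $Y$,
\[
h^0\bigl(\pi^*N(\iota Z-Z)\bigr)\equiv h^0(\pi^*N)+\deg Z\pmod 2 .
\]
\end{lemma}

\begin{proof}
Put $M=\pi^*N(\iota Z-Z)$. Adding a point $y$ to $Z$ replaces $M$ by
$M'=M(\iota y-y)$, so it suffices to show that $h^0(M')=h^0(M)\pm1$.

Both $H^0(M)$ and $H^0(M')$ lie in $V_+=H^0(M(\iota y))$, and their intersection
is $V_-=H^0(M(-y))$. Since $M\otimes\iota^*M=\pi^*K_D=K_Y$, the Serre dual of
$M(\iota y)$ is $\iota^*(M(-y))$. Riemann--Roch, summed over the components of
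$Y$, therefore gives $\dim V_+-\dim V_-=1$.

Choose $s\in V_+\setminus V_-$. As a meromorphic section of $M$, it has orders
$m\ge0$ at $y$ and $n\ge-1$ at $\iota y$ (the value $\infty$ is allowed). The
product $s\cdot\iota^*s$ is $\iota$-invariant, so it descends to a meromorphic
$1$-form on $D$. This form is holomorphic away from $\pi(y)$ and has order $m+n$
at $\pi(y)$. By the residue theorem $m+n\ne-1$. Hence $n\ge0$ or $m\ge1$, that
is, $s\in H^0(M)$ or $s\in H^0(M')$. So one of these two spaces is $V_+$, and the
other is then $V_-$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{parity}]
\emph{Step 1: the Galois closure.}
The orderings of the unramified fibres of $f$ form a six-sheeted cover of
$D\setminus\{q_1,\dots,q_k\}$. Complete it to a branched cover $g\colon X\to D$,
possibly disconnected. The group $S_3$ acts on $X$ by reordering. Let $\sigma$ be
a $3$-cycle and $\tau$ a transposition, so that $\tau\sigma=\sigma^{-1}\tau$.

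The monodromy around $q_j$ permutes the six orderings in two cycles of length
three. So there are two points over $q_j$, each of ramification index three; they
are fixed by $\sigma$ and exchanged by $\tau$. Let $R$ be the sum of these $2k$
points. Away from $R$ the action is free. Consequently:
\begin{itemize}
\item $X\to X/\langle\tau\rangle=C$ is unramified, and $\sum c_j$ pulls back to $R$;
\item $\phi\colon X\to Y:=X/\langle\sigma\rangle$ has ramification index three on
$R$ and is unramified elsewhere;
\item $\pi\colon Y\to D$ is the unramified double cover with monodromy $\eta_f$,
and $\tau$ induces its involution $\iota$.
\end{itemize}
Splitting sections into $\iota$-invariant and anti-invariant parts gives
\begin{equation}\label{double}
h^0(\pi^*N)=h^0(N)+h^0(N\otimes\eta_f).
\end{equation}

\emph{Step 2: eigenspaces.}
Let $W$ be the space of meromorphic sections of $g^*N$ with at most simple poles
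on $R$ and no other poles. The group $S_3$ acts on $W$ by pull-back. The
$\tau$-invariants are $H^0(L_f)$. The $S_3$-invariants are $H^0(N)$, because a
pole at $q_j$ would pull back to a pole of order at least three. Decompose
$W=W_1\oplus W_\omega\oplus W_{\omega^2}$ into eigenspaces of $\sigma^*$. Then
$\tau^*$ preserves $W_1$ and exchanges the other two summands. Taking
$\tau$-invariants gives
\begin{equation}\label{eigen}
h^0(L_f)=h^0(N)+\dim W_\omega .
\end{equation}

\emph{Step 3: the resolvent.}
Pick $x_0\in X\setminus R$ and a meromorphic function $t$ on $X$ that equals $1$
at $x_0$ and $\tau x_0$ and vanishes at the other four points of their fibre. The
Lagrange resolvent
\[
u=t+\omega^{-1}\sigma^*t+\omega^{-2}(\sigma^2)^*t
\]
is nonzero at all six points of this fibre, so it vanishes identically on no
component of $X$. We have $\sigma^*u=\omega u$ and
$\sigma^*(\tau^*u)=\omega^2\,\tau^*u$. Hence
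\[
v=u^2/\tau^*u
\]
is $\sigma$-invariant, and so is pulled back from $Y$.

Let $x\in R$. The derivative of $\sigma$ at $x$ is a cube root of unity, so
comparing leading terms in $\sigma^*u=\omega u$ shows that $3\nmid\ord_xu$. On
the other hand $3$ divides $\ord_xv=2\ord_xu-\ord_{\tau x}u$. Thus the orders of
$u$ at the two points over $q_j$ are $1$ and $-1$ modulo $3$. Since $\dv u$ is
$\sigma$-invariant, we can write
\[
\dv u=\phi^*A+S-\tau S,\qquad R=S+\tau S,
\]
where $S$ is a sum of $k$ points and $A$ is a divisor on $Y$. Taking degrees
gives $\deg A=0$.

Every element of $W_\omega$ has the form $u\,\phi^*s$ for a unique meromorphic
section $s$ of $\pi^*N$. Given any such $s$, let $n$ be its order at $\phi(x)$ as
a section of $\pi^*N(A)$. The order of $u\,\phi^*s$ at $x$ is $n$ if $x\notin R$,
and $3n\pm1$ if $x\in R$. For either sign, $3n\pm1\ge-1$ if and only if $n\ge0$.
Therefore
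\begin{equation}\label{descend}
W_\omega\cong H^0\bigl(\pi^*N(A)\bigr).
\end{equation}

\emph{Step 4: conclusion.}
Put $Z=A+\phi(S)$, a divisor of degree $k$. Since $\phi^*\phi(S)=3S$,
\[
\dv v=\phi^*(2A-\iota A)+3S-3\tau S=\phi^*(A+Z-\iota Z).
\]
As $v$ comes from $Y$, the divisor $A$ is linearly equivalent to $\iota Z-Z$. By
\eqref{eigen}, \eqref{descend}, Lemma~\ref{mumford} and \eqref{double},
\begin{align*}
h^0(L_f)&=h^0(N)+h^0\bigl(\pi^*N(\iota Z-Z)\bigr)\\
&\equiv h^0(N)+h^0(\pi^*N)+k\equiv h^0(N\otimes\eta_f)+k\pmod 2.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem~\ref{main}}

By monodromy, isomorphism classes of triple covers correspond to conjugation
orbits of tuples $(a_1,b_1,\dots,a_h,b_h,d_1,\dots,d_k)$ in $S_3$ such that each
$d_j$ is a $3$-cycle and
\[
\prod_i a_ib_ia_i^{-1}b_i^{-1}\,\prod_j d_j=1 .
\]
The stabiliser of a tuple is $\Aut(f)$. So $6H^{h,p}_k$ is the number of tuples,
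each counted with the sign $(-1)^{h^0(L_f)}$.

View $S_3$ as the affine group of $\F_3$, and write
\[
a_i(t)=\alpha_it+x_i,\qquad b_i(t)=\beta_it+y_i,\qquad d_j(t)=t+z_j,
\]
with $\alpha_i,\beta_i,z_j\in\{\pm1\}$ and $x_i,y_i\in\F_3$. The numbers
$\alpha_i,\beta_i$ are the signs of $a_i,b_i$, so fixing them is the same as
fixing the discriminant $\eta$. The commutators are translations, and the
relation becomes the linear equation
\[
\ell(x,y,z):=\sum_i\bigl((1-\beta_i)x_i+(\alpha_i-1)y_i\bigr)+\sum_jz_j=0
\quad\text{in }\F_3 .
\]
It has $n_\eta=\frac13\sum_{x,y,z}(1+\omega^{\ell}+\omega^{-\ell})$ solutions. If
$\eta$ is nontrivial, some $x_i$ or $y_i$ has a nonzero coefficient, and so
$\sum\omega^{\pm\ell}=0$. If $\eta$ is trivial, then
$\sum\omega^{\pm\ell}=3^{2h}(\omega+\omega^{-1})^k=3^{2h}(-1)^k$. Thus
\[
n_\eta=3^{2h-1}\cdot
\begin{cases}
2^k+2(-1)^k&\text{if $\eta$ is trivial,}\\
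2^k&\text{otherwise.}
\end{cases}
\]
Proposition~\ref{parity} and \eqref{classical} now give
\[
6H^{h,p}_k=(-1)^k\sum_\eta(-1)^{h^0(N\otimes\eta)}\,n_\eta
=3^{2h-1}\bigl[(-2)^k\,2^h+2(-1)^p\bigr].
\]
This is \eqref{closed}. In particular $H^{h,p}_k$ depends only on $h,p,k$.

Finally, put $e_i=(-2)^{k_i}2^{h_i-1}$ and $s_i=(-1)^{p_i}$ for $i=1,2$. By
\eqref{closed}, the right side of \eqref{rec} equals
\[
9^{h-2}\bigl[6(e_1+s_1)(e_2+s_2)+3(-2e_1+s_1)(-2e_2+s_2)\bigr]
=9^{h-1}\bigl[2e_1e_2+s_1s_2\bigr].
\]
Since $2e_1e_2=(-2)^k2^{h-1}$ and $s_1s_2=(-1)^p$, this is $H^{h,p}_k$. \qed

\begin{remark}
The degree three case of the non-separating recursion of \cite{LP},
\[
H^{h+1,p}_k=6H^{h,p}_k+3H^{h,p}_{k+2},
\]
follows from \eqref{closed} in the same way, because $6(e+s)+3(4e+s)=9(2e+s)$.
\end{remark}

\end{document}
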